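# An elementary proof that bicycling geodesics are Kirchhoff rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bor, Jackman and Tabachnikov proved that every bicycling geodesic in $\mathbb R^n$ lies in a 3-dimensional affine subspace, that its front track is a Kirchhoff rod, and that the geodesics are characterized by an explicit Killing magnetic field. Their proof uses the sub-Riemannian Hamiltonian formalism and a separate analysis of abnormal geodesics. We prove the whole theorem with neither. Completing a square in the energy reduces the problem to the motion of a particle on a sphere, and the rest is a short vector calculation.

## 1. Introduction

### Definitions and statement

A *bicycle path* in $\mathbb R^n$ is a pair of Lipschitz curves $x(t),y(t)$, $0\le t\le \ell$, called the *front* and *back tracks*, such that
$$v:=x-y\ \text{ is a unit vector},\qquad y'=uv\ \text{ for some scalar function } u .$$
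Its *length* is $L=\int|x'|$. All integrals are over $[0,\ell]$, and a subscript $0$ always denotes the value at $t=0$.

A *variation* of a path is a family of bicycle paths with the same initial and final placements, depending on a parameter $\varepsilon$. It equals the given path at $\varepsilon=0$ and is differentiable there in the Lipschitz norm. A path of unit speed, $|x'|=1$, is a *geodesic* if $dL/d\varepsilon=0$ at $\varepsilon=0$ for every variation.

The variations we construct are smooth whenever the path is, so the proof can also be read entirely in the smooth category. Section 4 shows that defining geodesics as locally shortest paths gives the same class.

**Theorem** (Bor–Jackman–Tabachnikov [3, Theorem 1]).

**(a)** *The front and back tracks of a geodesic in $\mathbb R^n$, $n\ge3$, lie in a 3-dimensional affine subspace.*

**(b)** *The front track of a geodesic in $\mathbb R^3$ is a straight line, or its curvature and torsion satisfy*
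$$\kappa''=\kappa\Big[\tau(\tau-b)+\frac{1+a^2-\kappa^2}{2}\Big],\tag{1}$$
$$\kappa^2(2\tau-b)=b(a^2-1),\tag{2}$$
$$(\kappa')^2+\tfrac14(1+a^2-\kappa^2)^2+\kappa^2(\tau-b)^2=a^2+b^2\tag{3}$$
*for some $a,b\in\mathbb R$. Every pair $(a,b)$ occurs. These curves form the 2-parameter family of Kirchhoff rods with*
$$a_1=\tfrac12(1+a^2),\qquad a_2=b,\qquad a_3=b(a^2-1),\qquad a_4=\sqrt{a^2+b^2}.$$

**(c)** *For a unit speed bicycle path in $\mathbb R^3$, put $m=x_0'\times v_0$. The path is a geodesic if and only if either $x$ runs uniformly round a unit circle with $y$ fixed at its center, or*
$$x''=x'\times\big[(x-x_1)\times p+\delta p\big]\tag{4}$$
*for some vector $p$, with*
$$p\ne0,\qquad v_0\cdot(x_0'-p)=0,\qquad x_1=y_0+\frac{m\times p}{|p|^2},\qquad \delta=\frac{m\cdot p}{|p|^2}.\tag{5}$$
*The constants in* (b) *are given by $a^2+b^2=|p|^2$ and $b=-m\cdot p$, where for the circle one may take $p=0$.*

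Here a *Kirchhoff rod* with parameters $a_1,\dots,a_4$ is a curve satisfying [6, §4]
$$\kappa''=\kappa\big[a_1+\tau(\tau-a_2)-\tfrac12\kappa^2\big],\qquad \kappa^2(2\tau-a_2)=a_3,$$
$$(\kappa')^2+\tfrac14(\kappa^2-2a_1)^2+\kappa^2(\tau-a_2)^2=a_4^2 .$$
So the last sentence of (b) just renames the constants in (1)–(3). (The arXiv version of [3] has $2a_1$ for $a_1$ in the first rod equation. Differentiating the other two shows that this is a misprint.)

As in [3], $\kappa$ may change sign at an inflection point. Geodesics turn out to be analytic, and a non-straight analytic unit speed curve has an analytic Frenet frame $T,N,B$: near a zero $t_*$ of $x''$, write $x''=(t-t_*)^kg$ with $g(t_*)\neq0$ and take $N=\pm g/|g|$.

### Previous work

The planar case was solved by Ardentov, Bor, Le Donne, Montgomery and Sachkov [1]. For $n=3$, Duits, Ghosh, Dela Haije and Mashtakov [5] studied the same variational problem from the viewpoint of the back track. They applied the Pontryagin maximum principle on $SE(3)$ and dealt with abnormal extremals by quoting a general theorem on distributions of step two.

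To our knowledge, the only proof of the Theorem is the one in [3]. It takes from sub-Riemannian geometry [8] the division of geodesics into normal and abnormal ones, and the symplectic description of each kind. It then has three stages.

1. It derives Hamilton's equations for the normal geodesics on $T^*(\mathbb R^n\times S^{n-1})$, viewed as a constrained symplectic submanifold of $\mathbb R^{4n}$.
2. It deduces (a)–(c) from those equations.
3. It classifies the singular curves by computing the characteristics of the annihilator of the no-skid distribution, and shows that the geodesics among them are also normal.

### What is new

The Theorem is not new, but the proof is. Stages 1 and 3, and the general theory behind them, are replaced by the identity (7) and one short proposition. The proposition covers all geodesics at once, with no abnormal case, and also proves their regularity. We use only linear algebra, the fundamental lemma of the calculus of variations, and basic facts about ordinary differential equations. Stage 2 also becomes shorter. As a by-product we get an explicit length below which a geodesic is the unique shortest path.

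Several ingredients have precedents.

- Completing the square is a form of Routh's reduction. For Hamiltonian reductions of this kind in sub-Riemannian geometry, see [4].
- The operator $G$ below is the controllability Gramian of linear control theory.
- Working in the span of $v$ is analogous to the fact that an abnormal curve in a Carnot group of step two is not abnormal in some subgroup [7].
- The vector $K$ and the Frenet expansions (11) appear in [3]. They reflect the known relation between rods and Killing fields [2, 6]. We derive them from scratch.

## 2. The geodesic equation

Since $v'\perp v$, every bicycle path satisfies
$$x'=uv+v',\qquad u=x'\cdot v,\qquad |x'|^2=u^2+|v'|^2 .$$
A bicycle path with prescribed end placements is the same thing as a Lipschitz curve $v$ on the unit sphere with prescribed ends, together with a bounded measurable function $u$ such that
$$\int uv=d,\qquad\text{where } d:=y(\ell)-y(0)\text{ is prescribed}.\tag{6}$$
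The point of these coordinates is that the constraint (6) is *linear* in $u$.

Let $E=\int|x'|^2$. Along a variation of a unit speed path,
$$E-2L+\ell=\int(|x'|-1)^2=O(\varepsilon^2).$$
So the geodesics are the unit speed paths at which $E$ is critical. For any constant vector $p$, completing the square and using (6) gives
$$E=\int(u-p\cdot v)^2+A(v)+2p\cdot d,\qquad A(v):=\int\big(|v'|^2-(p\cdot v)^2\big).\tag{7}$$

**Proposition.** *A unit speed bicycle path in $\mathbb R^n$ is a geodesic if and only if there is a constant vector $p$ such that*
$$u=p\cdot v,\qquad v''+up=\lambda v,\qquad\text{where }\lambda=u^2-|v'|^2.\tag{8}$$
*Every geodesic is real analytic.*

*Proof.* Suppose the path is a geodesic. Let $W$ be the linear span of all the vectors $v(t)$, and define
$$G:W\to W,\qquad Gq=\int(q\cdot v)\,v .$$
Then $G$ is invertible, because $q\cdot Gq=\int(q\cdot v)^2>0$ for $0\neq q\in W$. By (6), $d\in W$. Put $p=G^{-1}d$.

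*Varying $u$.* Let $h=u-p\cdot v$. Then $\int hv=d-Gp=0$, so $(u+\varepsilon h,\,v)$ satisfies (6) and defines a variation. By (7), its energy is $(1+\varepsilon)^2\int h^2$ plus a constant. Criticality gives $h=0$, that is, $u=p\cdot v$.

*Varying $v$.* Let $\varphi:[0,\ell]\to W$ be smooth and vanish at both ends. Put
$$v_\varepsilon=\frac{v+\varepsilon\varphi}{|v+\varepsilon\varphi|},\qquad u_\varepsilon=(G_\varepsilon^{-1}d)\cdot v_\varepsilon ,$$
where $G_\varepsilon:W\to W$ is defined like $G$, with $v_\varepsilon$ in place of $v$. For small $\varepsilon$, the operator $G_\varepsilon$ is invertible and depends smoothly on $\varepsilon$. By construction $\int u_\varepsilon v_\varepsilon=d$, so this is a variation.

Since $u_\varepsilon-p\cdot v_\varepsilon=O(\varepsilon)$, the first term of (7) is $O(\varepsilon^2)$. Hence $A(v_\varepsilon)$ is critical at $\varepsilon=0$. The $\varepsilon$-derivative of $v_\varepsilon$ there is $\eta=\varphi-(\varphi\cdot v)v$, so
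$$0=\int\big(v'\cdot\eta'-u\,p\cdot\eta\big)=\int\big(v'\cdot\varphi'+(\lambda v-up)\cdot\varphi\big).$$
Both $v'$ and $\lambda v-up$ take values in $W$. So test functions with values in $W$ suffice to conclude that $v''=\lambda v-up$ in the weak sense.

Unit speed gives $\lambda=2u^2-1$, and $u=p\cdot v$. Thus the right side of this equation is a polynomial in $v$. It follows that $v$ is a $C^2$ solution of an analytic differential equation, so $v$, $y$ and $x$ are analytic.

*Converse.* Assume (8). Take any bicycle path $(\tilde u,\tilde v)$ on $[0,\ell]$ with the same end placements, and put $w=\tilde v-v$. Then $w$ vanishes at both ends, and $-2v\cdot w=|w|^2$ because $|\tilde v|=|v|=1$. Expanding the quadratic form $A$ and integrating by parts gives
$$A(\tilde v)-A(v)=A(w)-2\int(v''+up)\cdot w=A(w)+\int\lambda|w|^2 .$$
By (7), therefore,
$$\tilde E-E=\int\Big[(\tilde u-p\cdot\tilde v)^2+|w'|^2-(p\cdot w)^2+\lambda|w|^2\Big].\tag{9}$$
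Along a variation, $\tilde u-p\cdot\tilde v$, $w$ and $w'$ are all $O(\varepsilon)$. So $\tilde E-E=O(\varepsilon^2)$, and the path is a geodesic. ∎

The Proposition extends to a path on any interval, bounded or not, that is a geodesic near each of its points. Such a path is analytic, so (8), once valid on one subarc, holds everywhere with the same $p$.

**Existence of geodesics.** The equation for $v$ in (8) is Newton's equation for a particle on the unit sphere with potential $\frac12(p\cdot v)^2$, a case of C. Neumann's problem [9]. It conserves $|v'|^2+(p\cdot v)^2$, and it has a solution for all time for any initial position and tangent velocity. This gives:

> **(∗)** Given a point $x_0$, unit vectors $x_0'$ and $v_0$, and a vector $p$ with $v_0\cdot(x_0'-p)=0$, there is a geodesic with these initial data that satisfies (8) with this $p$.

Indeed, start the particle at $v_0$ with the tangent velocity $x_0'-(p\cdot v_0)v_0$. Define $y$ by $y'=(p\cdot v)v$ and $y_0=x_0-v_0$, and put $x=y+v$. Then $x'(0)=x_0'$, and $|x'|^2$ is the conserved quantity, so it equals $1$.

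## 3. Proof of the Theorem

### Part (a)

Let $V=\operatorname{span}(v_0,v_0',p)$ and let $e\perp V$. By (8), the function $f=e\cdot v$ satisfies $f''=\lambda f$ and $f(0)=f'(0)=0$. So $f\equiv0$, and $v$ stays in $V$. Since $y'=uv$ and $x=y+v$, both tracks lie in $y_0+V$, which has dimension at most 3. ∎

### Two identities

Now let $n=3$, and consider a geodesic satisfying (8). Put
$$T=x',\qquad K=(T-p)\times v=(v'-p)\times v .$$
We claim that
$$K'=T\times p,\qquad T'=T\times K.\tag{10}$$
First, by (8),
$$K'=v''\times v-p\times v'=-p\times(uv+v')=T\times p .$$
Next, $T\cdot v=u=p\cdot v$, so $T-p\perp v$ and hence $T-p=v\times K$. Differentiating,
$$T'=v'\times K+v\times(T\times p)=v'\times K+u(T-p)=(v'+uv)\times K=T\times K .$$

### Part (c)

With $p=0$, equations (8) say that $y$ is constant and $v''=-v$. This is exactly the circle case.

Suppose a geodesic satisfies (8) with $p\ne0$. We have just seen that $v_0\cdot(x_0'-p)=0$. Integrating $K'=x'\times p$ from $K_0=m+v_0\times p$ gives
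$$K=(x-y_0)\times p+m .$$
With $x_1$ and $\delta$ as in (5), the triple product formula gives $(x_1-y_0)\times p=\delta p-m$. So $K=(x-x_1)\times p+\delta p$, and $T'=T\times K$ is equation (4).

Conversely, let a unit speed bicycle path satisfy (4) and (5). By (∗) there is a geodesic with the same $x_0,x_0',v_0$ and $p$. Its front track also solves (4), with the same initial data, so it equals $x$. For both paths, $v$ solves $v'=x'-(x'\cdot v)v$ with the same initial value. Hence the two paths coincide.

The formulas for $a$ and $b$ are established in the proof of (b). ∎

### Part (b)

Put $b=-m\cdot p$. Since $|m|\le1$, there is a real $a$ with $a^2+b^2=|p|^2$. By (10), $K\cdot p$ is constant, equal to $K_0\cdot p=-b$. By its definition, $K$ is perpendicular to $T-p$, and it has the same length because $T-p\perp v$. Thus
$$K\cdot T=K\cdot p=-b,\qquad |K|=|T-p| .$$

Suppose the front track is not straight. We claim that in its Frenet frame
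$$K=-bT-\kappa B,\qquad p=\frac{1+a^2-\kappa^2}{2}\,T-\kappa'N-\kappa(\tau-b)B.\tag{11}$$
The formula for $K$ follows from $K\cdot T=-b$ and $T\times K=\kappa N$. Differentiating it gives
$$T\times p=\kappa(\tau-b)N-\kappa'B,$$
which determines the $N$ and $B$ components of $p$. The $T$ component comes from $|K|^2=|T-p|^2$, which reads $b^2+\kappa^2=1-2p\cdot T+a^2+b^2$.

The three equations now follow from (11):

- Equation (1) is $\kappa''=-(p\cdot N)'=\kappa\,p\cdot T-\tau\,p\cdot B$.
- Equation (2) is $K\cdot p=-b$, that is, $-\frac b2(1+a^2-\kappa^2)+\kappa^2(\tau-b)=-b$.
- Equation (3) is $|p|^2=a^2+b^2$.

Finally, given any $a$ and $b$, apply (∗) with $v_0=(1,0,0)$, $x_0'=(0,1,0)$ and $p=(0,-|a|,b)$. Then $-m\cdot p=b$ and $|p|^2=a^2+b^2$. The front track is not straight, since $x_0''=x_0'\times K_0=-(1+|a|)v_0$. So every pair $(a,b)$ occurs. ∎

This completes the proof of the Theorem.

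## 4. Two complements

Neither of these is used above.

**Geodesics are exactly the locally shortest paths.** A shortest path, parametrized by arc length, is critical. So a locally shortest path is a geodesic, by the remark following the Proposition.

Conversely, *a geodesic of length $\ell<\pi/\sqrt{1+|p|^2}$ is the unique shortest path between its end placements.* To see this, parametrize a competitor on $[0,\ell]$ with constant speed. In (9), use $\lambda=2u^2-1\ge-1$ and Wirtinger's inequality $\int|w'|^2\ge(\pi/\ell)^2\int|w|^2$, valid for $w$ vanishing at both ends. This gives
$$\frac{\tilde L^2-\ell^2}{\ell}=\tilde E-E\ \ge\ \int(\tilde u-p\cdot\tilde v)^2+\Big(\frac{\pi^2}{\ell^2}-1-|p|^2\Big)\int|w|^2 .$$
The right side is positive unless $\tilde v=v$ and $\tilde u=u$.

**Every solution of (1)–(3) is a geodesic front track.** Let $x$ be a non-straight unit speed curve with a smooth Frenet frame, satisfying (1)–(3). Define $K$ and $p$ by (11). The Frenet equations give (10), and together with (1) they give
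$$p'=-\big[\kappa'(2\tau-b)+\kappa\tau'\big]B .$$
The bracket times $2\kappa$ is the derivative of the left side of (2), so it vanishes. The zeros of $\kappa$ are isolated, since (1) has the form $\kappa''=c(t)\kappa$. Hence $p$ is constant.

Equation (2) says that $K\perp T-p$, and (3) gives $|K|=|T-p|$. So $K_0=(x_0'-p)\times v_0$ for some unit vector $v_0\perp x_0'-p$. The geodesic given by (∗) solves (10) with the same $p$, $T_0$ and $K_0$. Its front track is therefore $x$.
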